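\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{On the Asymptotic Length of Rainbow Trees and Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Beardwood--Halton--Hammersley theorem for the shortest rainbow spanning tree and the shortest rainbow Hamilton cycle on $n$ random points of $[0,1]^d$ with randomly colored edges. No spare colors are needed. We also show that any $n$ points of the unit square, with edges randomly colored from exactly $n$ colors, have a rainbow tour of length $O(\sqrt n)$ with high probability.
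\end{abstract}

\section{Introduction}
Fix $d\ge2$ and choose $n$ points independently and uniformly from $[0,1]^d$. Let $Z^*_{\TSP}$ and $Z^*_{\MST}$ be the Euclidean lengths of the shortest Hamilton cycle and the shortest spanning tree on these points. By the theorem of Beardwood, Halton and Hammersley \cite{BHH}, $Z^*_{\TSP}/n^{1-1/d}$ converges in probability to a constant $\beta^*_{\TSP}>0$. Steele \cite{St81,St88} developed a general theory of such limits, and obtained the corresponding constant $\beta^*_{\MST}>0$ for trees. These proofs rest on subadditivity: solutions in subcubes can be patched together cheaply.

Bennett, Dubroff, Frieze and Pegden \cite{BDFP} introduced a colored version of both problems. Every pair of points receives an independent uniform color from $[q]$, and a set of edges is \emph{rainbow} if no color occurs on it twice. We write $Z_{\MST}$ and $Z_{\TSP}$ for the least length of a rainbow spanning tree and of a rainbow Hamilton cycle, with value $\infty$ if there is none. For $d=2$ they proved the following with high probability (w.h.p.), that is, with probability tending to $1$. If $q=n-1$ then $Z_{\MST}=\Theta(\sqrt n)$. If $q=(1+\ep)n$ then $Z_{\TSP}=O(\sqrt n\log n)$, and here the points may be arbitrary. In both cases, for random points, the rainbow optimum exceeds the uncolored one by $\Omega(\sqrt n)$. They left open whether $Z_{\MST}/\sqrt n$ converges, and whether the logarithm is needed for tours.

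There is related work on random geometric graphs. Bal, Bennett, P\'erez-Gim\'enez and Pra{\l}at \cite{BBPP} found rainbow Hamilton cycles at the threshold radius for Hamiltonicity when $q$ is a large multiple of $n$. Frieze and P\'erez-Gim\'enez \cite{FPG} reduced this to a suitable $q=n+o(n)$. For such $q$ and random points in the square, their result implies $Z_{\TSP}=O(\sqrt{n\log n})$.

We answer both questions of \cite{BDFP}. In fact the limit exists for tours as well as trees, in every dimension, and all the way down to the least possible number of colors.

\begin{theorem}\label{limit}
For each $d\ge 2$ there are continuous functions $\beta_{\MST},\beta_{\TSP}:[1,\infty]\to(0,\infty)$ with the following property. Take $n$ uniform random points in $[0,1]^d$, and color the edges randomly with $q=q(n)$ colors, where $q/n\to\alpha\in[1,\infty]$. Then, in probability,
\[
\frac{Z_{\MST}}{n^{1-1/d}}\to\beta_{\MST}(\alpha)\quad\text{if $q\ge n-1$},\qquad\qquad
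\frac{Z_{\TSP}}{n^{1-1/d}}\to\beta_{\TSP}(\alpha)\quad\text{if $q\ge n$}.
\]
Moreover $\beta_{\MST}(\infty)=\beta^*_{\MST}$ and $\beta_{\TSP}(\infty)=\beta^*_{\TSP}$.
\end{theorem}

As is pointed out in \cite{BDFP}, the obstacle to subadditivity is that distant parts of the cube compete for the same colors. We show that giving each subcube a private share of the palette is, up to a small error, no better than letting all subcubes use the whole palette. For this we adapt the interpolation method of Guerra and Toninelli \cite{GT}, in the combinatorial form developed by Bayati, Gamarnik and Tetali \cite{BGT}; see also Salez \cite{Sal}. It yields a limit for a relaxed problem, in which forests are allowed and each component incurs a penalty. (W\"astlund \cite{Was} used a relaxation of this kind for independent edge costs.)

It then remains to complete a rainbow forest with few components at small cost. Our procedure for this can also be started from the empty forest on an arbitrary point set, with the following result.

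\begin{theorem}\label{worst}
For each $d\ge2$ there is a constant $C$ such that the following holds for large $n$. Take any set of $n$ points in $[0,1]^d$ and color the edges randomly with $q$ colors. If $q\ge n$, then $Z_{\TSP}\le Cn^{1-1/d}$ with probability at least $1-\exp(-n^{1/10})$. If $q\ge n-1$, the same is true of $Z_{\MST}$.
\end{theorem}

For $d=2$ this removes both the logarithm and the $\ep n$ spare colors from the tour bound of \cite{BDFP}, and it extends their tree bound to all point sets.

A heuristic calculation shows where the difficulty lies when $d=2$ and $q=n$. When $\delta n$ paths remain, only a $\delta$ fraction of the colors are unused. An endpoint must then look to distance about $1/(\delta\sqrt n)$ for another endpoint to which it can be joined, so a greedy algorithm pays about $\sqrt n$ each time $\delta$ is halved. We gain a power of $\delta$ with a move that inserts two edges and deletes one. Frieze and Sorkin \cite{FS} used short alternating structures in a similar spirit for three-dimensional assignment. The last $O(n^{2/5})$ components are joined using the theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP} on spread measures; see \cite{BFM,BDFP} for earlier uses of spread in rainbow problems.

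Section \ref{sec:complete} describes the completion procedure and deduces Theorem \ref{worst}. The last step of the procedure is analyzed in Section \ref{sec:last}. Section \ref{sec:mix} contains the interpolation argument, and Section \ref{sec:limit} proves Theorem \ref{limit}. Some questions are collected in Section \ref{sec:open}.

\section{Completing a rainbow forest with no spare colors}\label{sec:complete}
We treat the two problems together, and write $Z$ for $Z_{\MST}$ or $Z_{\TSP}$. Let $V$ be the set of points. All forests have vertex set $V$, and $\ell(F)$ and $m(F)$ denote the length and the number of components of a forest $F$. The letter $C$ denotes constants that depend only on $d$ and may change from line to line.

In the \emph{tree case} we put $N=n-1$, a \emph{solution} is a spanning tree, and every forest is \emph{admissible}. We mark a root in each component, and say that each root carries one \emph{port}. In the \emph{tour case} we put $N=n$, a solution is a Hamilton cycle, and a forest is admissible if its maximum degree is at most $2$. A vertex $v$ then carries $2-\deg(v)$ ports. In either case each component has one or two ports. We write $s(B)$ for the number of ports in $B\subseteq V$.

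We order the points along a space-filling curve, as in the tour heuristic of Platzman and Bartholdi \cite{PB}. There is a measure preserving surjection $\gamma:[0,1]\to[0,1]^d$ such that $|\gamma(t)-\gamma(t')|\le C|t-t'|^{1/d}$ for all $t,t'$; see Milne \cite{Mil}. For each $v\in V$ fix any $t_v$ with $\gamma(t_v)=v$, and sort $V$ by these values. For a power of two $D\le n$, cut the sorted list into $\lfloor n/D\rfloor$ intervals, all but the last having size $D$. These are the \emph{$D$-blocks}. Each has size in $[D,2D)$, and each $2D$-block is a union of two or three $D$-blocks.

The \emph{width} of a block is $w(B)=\max_{u,v\in B}|t_u-t_v|$. We have $\diam(B)\le Cw(B)^{1/d}$, and the widths of the $D$-blocks sum to at most $1$. So by H\"older's inequality, for every collection $\mathcal B$ of $D$-blocks,
\begin{equation}\label{holder}
\sum_{B\in\mathcal B}\diam(B)\le C|\mathcal B|^{1-1/d}.
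\end{equation}

In the next statement, $G$ should be thought of as the set of edges whose colors were exposed while $F$ was being constructed.

\begin{proposition}\label{complete}
There are constants $C,D_*$, depending only on $d$, such that the following holds for every power of two $D_0\ge D_*$ and all $n$ sufficiently large in terms of $d$ and $D_0$. Let $V\subseteq[0,1]^d$ have $n$ points and let $q\ge N$. Let $G$ be a graph on $V$ of maximum degree at most $D_0/20$, whose edges have fixed colors from $[q]$. Let $F\subseteq G$ be a rainbow admissible forest with $s(B)\ge D_0^{2/5}$ for every $D_0$-block $B$. Color the pairs outside $G$ independently and uniformly from $[q]$. Then with probability at least $1-\exp(-n^{1/10})$,
\begin{equation}\label{cost}
Z\le \ell(F)+2\sum_{B}s(B)\diam(B)+CD_0^{-1/10}n^{1-1/d},
\end{equation}
where the sum is over the $D_0$-blocks.
\end{proposition}

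\begin{proof}[Proof of Theorem \ref{worst}]
Let $G$ and $F$ have no edges, and let $D_0$ be the least power of two with $D_0\ge D_*$. Then $D_0\le s(B)\le 4D_0$ for every $D_0$-block. By \eqref{holder}, the right side of \eqref{cost} is $O(n^{1-1/d})$.
\end{proof}

The proof of Proposition \ref{complete} needs two lemmas. The first allows us to offer an edge several colors independently. It is an instance of McDiarmid's coupling \cite{McD}, which was applied to rainbow problems by Ferber and Krivelevich \cite{FK}. For a finite set $\Omega$, let $\Omega_p$ contain each element independently with probability $p$.

\begin{lemma}\label{couple}
Let $E$ be a finite set and $\Omega=E\times[N]$. Let $\cF$ be a family of subsets of $\Omega$, none of which has two elements with the same first coordinate. Give each $e\in E$ independently at most one label from $[N]$, each label having probability at least $p$. Let $X$ be the set of $(e,c)$ such that $e$ has label $c$. Then $X$ is at least as likely as $\Omega_p$ to contain a member of $\cF$.
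\end{lemma}
\begin{proof}
We pass from $\Omega_p$ to $X$ by changing the distribution on one fiber $\{e\}\times[N]$ at a time. Condition on all the other fibers. If they already contain a member of $\cF$, the change has no effect. Otherwise there is a set $A\subseteq[N]$ such that a member of $\cF$ is present exactly when some $(e,c)$ with $c\in A$ is present. This has probability $1-(1-p)^{|A|}\le p|A|$ before the change, and at least $p|A|$ after it.
\end{proof}

From now until the end of Section \ref{sec:last}, $\Omega$ is the set of \emph{colored edges} $(e,c)$, where $e$ is a pair of points outside $G$ and $c\in[N]$. The second lemma is proved in Section \ref{sec:last}.

\begin{lemma}\label{last}
Fix $\Delta$ and let $n$ be large. Let $G$ have maximum degree at most $\Delta$. Let $F$ be any admissible forest, rainbow colored from $[N]$, with $m(F)\le 2n^{2/5}$. With probability at least $1-2^{-n^{1/8}}$, the set $\Omega_{1/(4N)}$ has a subset of size at most $2n^{9/20}$ which, together with some of the edges of $F$, forms a rainbow solution.
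\end{lemma}

We now prove Proposition \ref{complete}. Choose $N$ disjoint classes of $\lfloor q/N\rfloor$ colors each, so that the colors of $F$ lie in distinct classes. A random color falls in a given class with probability at least $1/(2N)$. We regard the classes as our colors and identify them with $[N]$. By Lemma \ref{couple}, it suffices to find, with the stated probability, a rainbow solution that consists of edges of $F$ and elements of $\Omega_{1/(2N)}$ and obeys the bound in \eqref{cost}.

Put $L=720$ and $p_j=1/(8Lj^2N)$. Take an independent coin with success probability $p_j$ for every tuple $(j,i,v,x,c)$, where $j\ge2$, $i\in[L]$, $c\in[N]$, and $(v,x)$ is an ordered pair of distinct points with $vx\notin G$. If the coin succeeds, we may use the colored edge $(vx,c)$. We also set aside an independent copy of $\Omega_{1/(4N)}$ for Lemma \ref{last}. Since
\[
\sum_{j\ge2}2Lp_j+\frac1{4N}\le\frac1{2N},
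\]
the colored edges we may use can be coupled to lie inside $\Omega_{1/(2N)}$.

\paragraph{Moves.} A color is \emph{free} if it does not appear on the current forest. We make two kinds of move in a block $B$, starting from a vertex $u\in B$.
\begin{itemize}
\item A \emph{join} is used in the tree case, and in the tour case when $\deg(u)\le1$. Take $v\in B$ that carries a port and is outside the component of $u$. Add $vu$ in a free color. In the tree case, $v$ ceases to be a root.
\item A \emph{splice} is used in the tour case when $\deg(u)=2$. Let $u'$ be a neighbor of $u$, not necessarily in $B$. Take $v,v'\in B$ that carry ports, with $u,v,v'$ in three different components. Delete $uu'$, and add $vu$ and $v'u'$ in two different free colors.
\end{itemize}
Either move leaves the forest rainbow and admissible. It decreases $s(B)$ by one or two, and does not affect the ports outside $B$. It increases the length by at most $2\diam(B)$. For a splice this holds because $|v'-u'|-|u-u'|\le|v'-u|$.

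\paragraph{Rounds.} There is one round for each $D=2^j$ with $D_0\le D\le n$, in increasing order. Put $\sigma=D^{2/5}$. In the round we process the $D$-blocks one after another. To process $B$ we make \emph{trials}, each of which is an attempt at a move in $B$, until $s(B)\le2\sigma$ or $36D$ trials have been made. We say that $B$ \emph{fails} if $s(B)>2\sigma$ at the end.

Every $D$-block has at least $\sigma$ ports throughout the round. Indeed, this is assumed at the start of the first round. It is preserved by moves, as $2\sigma-2\ge\sigma$, and it passes to the next round, as $2D^{2/5}\ge(2D)^{2/5}$. Hence the forest always has $m\ge\frac12\sigma\lfloor n/D\rfloor\ge \frac14nD^{-3/5}$ components. The number of free colors is $N-(n-m)\ge m-1$, and $nD^{-3/5}\ge n^{2/5}$ is large. So at any time we can choose disjoint sets $K,K'$ of free colors with
\begin{equation}\label{free}
|K|,|K'|\ge nD^{-3/5}/10.
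\end{equation}

\paragraph{Trials.} A trial \emph{probes} one or two vertices, as follows. Let $s=s(B)>2\sigma$. Choose a set $P\subseteq B$ of at least $s/2$ vertices that carry ports and lie in distinct components. Call $x\in V$ \emph{bad} if it has already been probed $L$ times during the processing of $B$, or if it has more than $|P|/2$ $G$-neighbors in $P$. At most $72D/L=D/10$ vertices are bad for the first reason, and at most $2\cdot D_0/20\le D/10$ for the second.

In the tree case, choose $u\in B$ that is not bad. In the tour case, choose $u\in B$ such that neither $u$ nor any of its neighbors in the forest is bad. This excludes at most $3D/5<|B|$ vertices. If a splice is called for, fix the neighbor $u'$.

At least $s/4-1$ vertices of $P$ lie outside the component of $u$ and are not $G$-adjacent to $u$, and the same holds for $u'$. Since $s$ is large, we can choose a set $P_u$ of $\lceil s/10\rceil$ such vertices for $u$, and for a splice a disjoint set $P_{u'}$ of $\lceil s/10\rceil$ such vertices for $u'$.

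To probe $u$, inspect the coins $(j,i,v,u,c)$ with $v\in P_u$ and $c\in K$, where this is the $i$th probe of $u$ during the processing of $B$. For a splice, also probe $u'$ in the same way, using $P_{u'}$ and $K'$. If each probe finds a successful coin, make the corresponding move.

No coin is inspected twice: $j$ determines the round, $v$ the block, and $(x,i)$ the probe. Put $b=800Lj^2D^{3/5}$. By \eqref{free}, a probe succeeds with probability at least $1-e^{-s/b}\ge\frac12\min\{1,s/b\}$. So, conditional on the past, a trial produces a move with probability at least
\[
\rho_s=\tfrac14\min\{1,s/b\}^2.
\]

\begin{claim}\label{oneblock}
Conditional on everything that happened before it is processed, a $D$-block fails with probability at most $e^{-\sqrt D}$.
\end{claim}
\begin{proof}
For integers $2\sigma<s\le4D$, let $T_s$ be the number of trials made while $s(B)=s$. Given the history up to the first time that $s(B)\le s$ (or up to the end of the processing, if that comes first), $T_s$ is dominated by a geometric variable with mean $1/\rho_s$. If $D_*$ is large, then
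\[
\sum_{2\sigma<s\le 4D}\frac1{\rho_s}\le16D+\frac{4b^2}{\sigma}=16D+O(j^4D^{4/5})\le17D.
\]
Let $\theta=\sigma^2/(2b^2)$, so that $\theta\le\rho_s/2$ for all these $s$. A geometric variable $T$ with mean $1/\rho$, where $\rho\ge2\theta$, satisfies
\[
\E e^{\theta T}=\frac{\rho}{e^{-\theta}-1+\rho}\le\frac1{1-\theta/\rho}\le e^{2\theta/\rho}.
\]
Therefore $\E\exp(\theta\sum_sT_s)\le e^{34\theta D}$. Failure requires $\sum_sT_s=36D$, which has probability at most $e^{-2\theta D}$. Finally $2\theta D=D^{3/5}/(800Lj^2)^2\ge\sqrt D$ if $D_*$ is large.
\end{proof}

\begin{claim}\label{fewfail}
With probability at least $1-\exp(-n^{1/8}/2)\log_2n$, in every round at most $n/D^4$ of the $D$-blocks fail.
\end{claim}
\begin{proof}
Let $k=\lfloor n/D^4\rfloor+1$. By Claim \ref{oneblock}, the probability that at least $k$ of the $D$-blocks fail is at most
\[
\binom{\lfloor n/D\rfloor}{k}e^{-k\sqrt D}\le\left(eD^3e^{-\sqrt D}\right)^k\le e^{-k\sqrt D/2}.
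\]
Now $k\sqrt D\ge\max\{D^{1/2},nD^{-7/2}\}\ge n^{1/8}$, and there are at most $\log_2n$ rounds.
\end{proof}

Suppose that the event in Claim \ref{fewfail} holds. The number of moves made in a block is at most its number of ports at the start of the round. So the first round adds at most $2\sum_Bs(B)\diam(B)$ to the length, which is the second term of \eqref{cost}.

In a later round, at most $16n/D^4$ of the $D$-blocks contain a block that failed in the previous round. Each of these has at most $4D$ ports, and every other $D$-block has at most $6\sigma$. By \eqref{holder}, and because $d\ge2$, the round adds at most
\[
CD^{2/5}\left(\frac nD\right)^{1-1/d}+CD\left(\frac n{D^4}\right)^{1-1/d}\le CD^{-1/10}n^{1-1/d}.
\]
The sum of this over all rounds is at most $CD_0^{-1/10}n^{1-1/d}$.

In the last round $D>n/2$. There is just one block, and it does not fail since $n/D^4<1$. We are left with at most $2n^{2/5}$ components. Now apply Lemma \ref{last}, using the copy of $\Omega_{1/(4N)}$ that was set aside. This gives a rainbow solution at an extra cost of at most $2\sqrt d\,n^{9/20}$, which is less than $D_0^{-1/10}n^{1-1/d}$ for large $n$. The failure probabilities in Claim \ref{fewfail} and Lemma \ref{last} sum to less than $\exp(-n^{1/10})$. This proves Proposition \ref{complete}. \qed

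\section{Proof of Lemma \ref{last}}\label{sec:last}
A random subset $S$ of a finite set $\Omega$ is \emph{$\kappa$-spread} if $\Pr(T\subseteq S)\le\kappa^{-|T|}$ for all $T\subseteq\Omega$. We use the main result of \cite{FKNP} in its binomial form (see Theorems 1.1 and 1.6 and Section 2 there).

\begin{theorem}[Frankston, Kahn, Narayanan and Park \cite{FKNP}]\label{fknp}
There is an absolute constant $K_0$ with the following property. Let $r\ge2$, and let $S$ be a $\kappa$-spread random subset of $\Omega$ of size at most $r$. If $K_0\kappa^{-1}\log r\le p\le1$, then with probability at least $1/2$ the set $\Omega_p$ contains a possible value of $S$.
\end{theorem}

We obtain a spread distribution by deleting some random edges of $F$, and then reconnecting and recoloring at random. Let $m=m(F)$, $k=\lfloor n^{9/20}\rfloor$ and $M=k+m$. Note that $1\le m=o(k)$.

First we define $n$ \emph{slots}. Each slot $a$ has a \emph{tail} $a^-\in V$ and a \emph{head} $a^+\in V$. There is one slot for each edge of $F$, and the other $m$ slots are called \emph{gaps}.
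\begin{itemize}
\item In the tour case, list the paths of $F$ one after another to form a cyclic order of $V$. The slots are the $n$ consecutive pairs $(a^-,a^+)$. The gaps lead from the end of one path to the start of the next.
\item In the tree case, the slots are the vertices, and $a^-=a^+=a$. The gaps are the roots. Any other vertex represents the edge to its parent.
\end{itemize}
A non-gap slot $a$ is given the color $c(a)$ of its edge. The gaps are given the $m$ elements of $[n]$ that do not appear on $F$. In the tree case one of these is $n\notin[N]$, which serves as a dummy color. The maps $a\mapsto a^-$, $a\mapsto a^+$ and $a\mapsto c(a)$ are bijections onto $V$, $V$ and $[n]$.

Let $R$ consist of the gaps and a uniformly random set of $k$ other slots, and delete from $F$ the edges of these $k$ slots. There are now $M$ components. Each contains the head of exactly one slot of $R$ and the tail of exactly one slot of $R$. In the tour case these are its first and last vertices. Put the components in a uniformly random cyclic order, and join the tail in each component to the head in the next. The new edges have the form $a^-\tau(a)^+$, $a\in R$, for a permutation $\tau$ of $R$.

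Given $R$, and independently of $\tau$, choose $\pi$ uniformly among the permutations of $R$ that send no gap to a gap. Give the new edge $a^-\tau(a)^+$ the color $c(\pi(a))$. In the tour case the result is a rainbow Hamilton cycle. In the tree case the new edges form a cycle through one vertex of each component, and we obtain a rainbow spanning tree by discarding the new edge that has the dummy color. Let $S$ be the set of new colored edges in this solution, so that $|S|\le M\le2n^{9/20}$.

\begin{claim}\label{spread}
For every set $T$ of $s$ colored edges, $\Pr(T\subseteq S)\le(42n^{-1/2}k^{-3/2})^s$.
\end{claim}
\begin{proof}
Fix one of the $2^s$ ways of directing the edges of $T$ from tail to head. The event that they all occur with these directions prescribes $\tau(a_i)$ and $\pi(a_i)$ for certain slots $a_1,\dots,a_s$. It has probability zero unless the $a_i$ are distinct, the prescribed values $\pi(a_i)$ are distinct, and for each $i$ at least one of $a_i,\pi(a_i)$ is not a gap. In that case at least $s/2$ specified non-gap slots must lie in $R$, which has probability at most $(2k/n)^{s/2}$.

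Now condition on $R$. We use the bound $(x)_s\ge(x/e)^s$ for falling factorials with $s\le x$. The probability that $\tau$ takes the prescribed values is at most $1/(M-1)_s$ if $s<M$, and at most $1/(M-1)!$ if $s=M$. Both are at most $(2e/k)^s$. We can generate $\pi$ by injecting the gaps uniformly into the $k$ other slots of $R$, and then mapping those $k$ slots uniformly onto the $k$ unused images. So $\pi$ takes the prescribed values with probability at most $(e/k)^s$. The claim follows because $4\sqrt2e^2<42$.
\end{proof}

\begin{claim}\label{avoid}
With probability at least $1/4$, no new edge belongs to $G$.
\end{claim}
\begin{proof}
Consider the ordered pairs of distinct slots $(a,b)$ with $a^-b^+\in G$. At most $2m\Delta$ of them involve a gap. There are at most $n\Delta$ others, and each of those lies in $R$ with probability at most $(2k/n)^2$. Given $R\ni a,b$, the probability that $\tau(a)=b$ is at most $1/(M-1)\le1/k$. So the expected number of these pairs with $\tau(a)=b$ is at most $2m\Delta/k+4\Delta k/n=o(1)$.

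It remains to show that $\tau$ has no fixed point with probability at least $1/3-o(1)$. In the tree case it never has one. In the tour case, a fixed point corresponds to a component that has the same successor as in the original cyclic order. For fixed $r$, the expected number of $r$-sets of fixed points is $\binom Mr/(M-1)_r=1/r!+o(1)$. By the Bonferroni inequalities, there is no fixed point with probability at least $1-1+\frac12-\frac16-o(1)$.
\end{proof}

Condition on the event in Claim \ref{avoid}. Then $S\subseteq\Omega$, and by Claim \ref{spread} it is $\kappa$-spread for $\kappa=n^{1/2}k^{3/2}/168=\Theta(n^{47/40})$. Let $J=\lceil n^{1/8}\rceil$ and $p=1/(4NJ)=\Theta(n^{-45/40})$. The set $\Omega_{1/(4N)}$ can be coupled to contain $J$ independent copies of $\Omega_p$. By Theorem \ref{fknp}, each copy contains a possible value of $S$ with probability at least $1/2$. The probability that none does is at most $2^{-J}$. \qed

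\section{Comparing shared and private palettes}\label{sec:mix}
This section involves no geometry. Fix $\lambda>0$. A \emph{system} $\cS$ consists of a finite set $E$, a weight in $[0,\lambda]$ for each element, and a nonempty family of \emph{feasible} subsets of $E$ that is closed under taking subsets. Suppose that some elements are colored and the rest are blank. The \emph{value} of this coloring is the largest weight of a feasible rainbow set with no blank elements. Let $v_q(\cS)$ be the expected value when all elements are colored independently and uniformly from $[q]$.

Clearly $v_q(\cS)\le\lambda q$. Also, blanking all the elements of one color lowers the value by at most $\lambda$. If $\cS_1,\dots,\cS_k$ have disjoint ground sets $E_1,\dots,E_k$, then $\cS_1\oplus\dots\oplus\cS_k$ is the system on $\bigcup_iE_i$ in which a set is feasible if its intersection with each $E_i$ is feasible.

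\begin{lemma}\label{lip}
For every system, $|v_q(\cS)-v_{q'}(\cS)|\le\lambda|q-q'|$.
\end{lemma}
\begin{proof}
Let $q<q'$. Color from $[q']$, blank the colors above $q$, and let $v$ be the expected value of the result. Then $v\le v_{q'}\le v+\lambda(q'-q)$. The same distribution arises if we color from $[q]$ and then blank each element independently with probability $1-q/q'$. So $(q/q')v_q\le v\le v_q$. Since $v_q\le\lambda q$, this gives $v\le v_q\le v+\lambda(q'-q)$ as well.
\end{proof}

\begin{lemma}\label{mix}
There is an absolute constant $C$ such that for all $k,h\ge1$ and all systems $\cS_1,\dots,\cS_k$ on disjoint ground sets,
\[
v_{kh}(\cS_1\oplus\dots\oplus\cS_k)\ge\sum_{i=1}^kv_h(\cS_i)-C\lambda kh^{2/3}.
\]
\end{lemma}
\begin{proof}
The sum is at most $\lambda kh$, so we may assume that $h$ is large. Put $\ep=h^{-1/3}$, $Q=kh$ and $r=\lfloor(1-2\ep)Q\rfloor$. Give each color $c\in[r]$ an independent uniform \emph{type} in $[k]$. Call $c$ \emph{accepted} if at most $(r-c)/k+\ep h$ of the colors $c,c+1,\dots,r$ have the same type as $c$. This depends only on the types of $c,\dots,r$. By Chebyshev's inequality, the probability that $c$ is not accepted is at most $h/(\ep h-1)^2\le4\ep$.

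Let $a_i(t)$ be the number of accepted colors $c>t$ of type $i$. By considering the least such color we see that $a_i(t)\le(r-t)/k+\ep h$. Hence
\begin{equation}\label{load}
\frac tQ+\frac{a_i(t)}h\le1-\ep\qquad\text{for }0\le t\le r.
\end{equation}

For $0\le t\le r$ define \emph{model $t$} as follows. Given the types, the elements are colored independently. An element of $E_i$ receives each color $c\le t$ with probability $1/Q$, receives each accepted color $c>t$ of type $i$ with probability $1/h$, and is otherwise blank. This is well defined by \eqref{load}. Let $f_t$ be the expected value of the direct sum in model $t$.

Model $r$ is a uniform $Q$-coloring with some colors blanked, so
\begin{equation}\label{top}
f_r\le v_Q(\cS_1\oplus\dots\oplus\cS_k).
\end{equation}
In model $0$ the parts use disjoint palettes, and $E_i$ has a uniform $h$-coloring with $h-a_i(0)$ colors blanked. Since $\E\sum_ia_i(0)\ge(1-4\ep)r$, we get
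\begin{equation}\label{bottom}
f_0\ge\sum_iv_h(\cS_i)-\lambda(6\ep Q+1).
\end{equation}
It therefore suffices to prove that
\begin{equation}\label{step}
f_t\ge f_{t-1}-\lambda\ep^2\qquad\text{for }1\le t\le r,
\end{equation}
because \eqref{top}, \eqref{bottom} and \eqref{step} give the lemma with an error of at most $8\lambda\ep Q=8\lambda kh^{2/3}$.

Condition on the types of the colors above $t$, and on the color classes of all colors other than $t$. These data have the same distribution in models $t-1$ and $t$, and they are independent of the type of $t$. Call an element \emph{open} if it is in none of these classes, and put
\[
b_i=1-\frac{t-1}Q-\frac{a_i(t)}h\ge\ep,\qquad x_i=\frac1{Qb_i}.
\]
In model $t$, for every $i$, the open elements of $E_i$ receive color $t$ independently with probability $x_i$. In model $t-1$ we choose the type $i$ of $t$ uniformly. If $t$ is accepted, the open elements of this one part $E_i$ receive color $t$ independently with probability $kx_i\le1/(\ep h)=\ep^2$. Doing this whether or not $t$ is accepted can only increase $f_{t-1}$, so we may ignore acceptance here.

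Start from the coloring in which all open elements are blank. For an open element $e$, let $g(e)\in[0,\lambda]$ be the gain in value when $e$ alone receives color $t$. A rainbow set contains at most one element of color $t$. So the gain when a set $U$ receives color $t$ is $\max_{e\in U}g(e)$, or $0$ if $U$ is empty.

Fix $y\in[0,\lambda]$, and let $u_i$ be the number of open $e\in E_i$ with $g(e)>y$. In model $t$, the gain is at most $y$ with probability
\[
\prod_i(1-x_i)^{u_i}\le\exp\Big(-\sum_ix_iu_i\Big).
\]
For $z\in[0,1]$ and integers $u\ge0$ we have $e^{-zu}-(1-z)^u\le ue^{-z(u-1)}z^2/2\le z$. By this and convexity, the corresponding probability in model $t-1$ is
\[
\frac1k\sum_i(1-kx_i)^{u_i}\ge\frac1k\sum_ie^{-kx_iu_i}-\ep^2\ge\exp\Big(-\sum_ix_iu_i\Big)-\ep^2.
\]
Integrating over $y\in[0,\lambda]$ and removing the conditioning gives \eqref{step}.
\end{proof}

\section{Proof of Theorem \ref{limit}}\label{sec:limit}
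In this section all lengths are multiplied by $n^{1/d}$. Thus we work with a set $\cY_n$ of $n$ uniform points in a cube of volume $n$, and we must show that $Z/n$ converges in probability. We begin by specializing Proposition \ref{complete} to random points.

\begin{lemma}\label{random}
Fix a power of two $D\ge D_*$, and let $q\ge N$. Let $G$ be a graph of maximum degree at most $D/20$ that is determined by $\cY_n$. Let $F\subseteq G$ be a rainbow admissible forest that is determined by $\cY_n$ and the colors on $G$. Then w.h.p.
\[
Z\le\ell(F)+CD^{1/d}m(F)+W,
\]
where $W\ge0$ is a random variable with $\E W\le CD^{-1/10}n$.
\end{lemma}
\begin{proof}
Since $\gamma$ preserves measure, we can generate the points as $n^{1/d}\gamma(t_i)$ with $t_1,\dots,t_n$ independent and uniform in $[0,1]$. We use these parameters to define the blocks.

Choose $\lceil D^{2/5}\rceil$ vertices in each $D$-block. At each chosen vertex that carries no port, delete an edge of $F$. (In the tree case, delete the edge to its parent and make it a root.) The new forest has at least $D^{2/5}$ ports in each block, and at most $2m(F)+4nD^{-3/5}$ ports in all. Condition on the $t_i$ and the colors on $G$, and apply Proposition \ref{complete} to this forest with $D_0=D$. It remains to estimate the sum in \eqref{cost}.

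Let $\xi_B=nw(B)/D$, so that after scaling $\diam(B)\le C(D\xi_B)^{1/d}$. The blocks with $\xi_B\le3$ contribute at most
\[
CD^{1/d}\big(m(F)+nD^{-3/5}\big)\le CD^{1/d}m(F)+CD^{-1/10}n.
\]
The width $w(B)$ is a difference of uniform order statistics, and has the beta distribution with parameters $|B|-1$ and $n-|B|+2$. So $\E\xi_B\le2$ and $\Var\xi_B\le2/D$. If $\xi_B>3$, then $\xi_B^{1/d}\le\xi_B\le3(\xi_B-\E\xi_B)^2$. As $s(B)\le4D$, the blocks with $\xi_B>3$ contribute at most
\[
CD^{1+1/d}\sum_B(\xi_B-\E\xi_B)^2.
\]
This has expectation at most $CD^{1/d-1}n\le CD^{-1/10}n$.
\end{proof}

Suppose for now that $\alpha<\infty$. For $\lambda>0$ define the penalized optimum
\[
\Phi_\lambda=\min\{\ell(F)+\lambda m(F):F\text{ is a rainbow admissible forest on }\cY_n\}.
\]
Let $G_\lambda$ be the graph of pairs at distance at most $\lambda$. Each degree in $G_\lambda$ is, conditional on the position of the vertex, binomial with mean at most $\mu=(2\lambda)^d$.

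\begin{lemma}\label{penal}
For each $\lambda>0$, $\Phi_\lambda/n$ converges in probability to a constant $\phi(\lambda)$.
\end{lemma}
\begin{proof}
For a finite point set $Y$, let $\cS(Y)$ be the following system. Its elements are the pairs $xy$ with $|x-y|\le\lambda$, the weight of $xy$ is $\lambda-|x-y|$, and the feasible sets are the edge sets of admissible forests. Let $\Psi$ be the value of $\cS(\cY_n)$ under our coloring, and put $\psi(n,q)=\E\Psi$. A forest with $m$ components has $n-m$ edges, and edges longer than $\lambda$ never help. So $\Phi_\lambda=\lambda n-\Psi$.

We first show that $\psi(n,q(n))/n$ converges. Fix $n_0$ and put $h=q(n_0)$. Pack the cube of volume $n$ with $k=\lfloor(n/n_0)^{1/d}\rfloor^d$ cubes of volume $n_0$, and let $Y_i$ be the set of points in the $i$th one. Then
\[
\E\big(v_h(\cS(Y_i))\bigm||Y_i|=\nu\big)\ge\psi(n_0,h)-2\lambda|n_0-\nu|.
\]
For $\nu\ge n_0$ this holds because adding points cannot lower the value. For $\nu<n_0$, delete $n_0-\nu$ random points from $\cY_{n_0}$. An optimal forest has weight at most $\lambda n_0$, and each of its edges is lost with probability at most $2(n_0-\nu)/n_0$.

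The variable $|Y_i|$ is binomial with mean $n_0$, so $\E\big|n_0-|Y_i|\big|\le\sqrt{n_0}$. Every feasible set of $\cS(Y_1)\oplus\dots\oplus\cS(Y_k)$ is feasible in $\cS(\cY_n)$. Applying Lemmas \ref{lip} and \ref{mix} conditionally on the points, we obtain
\[
\psi(n,q)\ge k\left(\psi(n_0,h)-2\lambda\sqrt{n_0}-C\lambda h^{2/3}\right)-\lambda|q-kh|.
\]
Since $k/n\to1/n_0$, it follows that
\[
\liminf_{n\to\infty}\frac{\psi(n,q(n))}n\ge\frac{\psi(n_0,q(n_0))}{n_0}-\frac{2\lambda}{\sqrt{n_0}}-\frac{C\lambda q(n_0)^{2/3}}{n_0}-\lambda\left|\alpha-\frac{q(n_0)}{n_0}\right|.
\]
The last three terms tend to $0$ as $n_0\to\infty$. So the lower limit of $\psi(n,q(n))/n\in[0,\lambda]$ is at least its upper limit.

For concentration we use the Efron--Stein inequality \cite{St86}: the variance of a function of independent variables is at most half the sum of the expected squared changes caused by resampling one variable. Resampling the color of a pair changes $\Psi$ by at most $\lambda$, and only if the pair is in $G_\lambda$. Resampling a point changes $\Psi$ by at most $\lambda$ times the larger of its old and new degrees in $G_\lambda$. Hence $\Var\Psi=O(n)$ for fixed $\lambda$, and Chebyshev's inequality finishes the proof.
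\end{proof}

A rainbow solution contains a connected rainbow admissible forest, so
\begin{equation}\label{lower}
\Phi_\lambda\le Z+\lambda.
\end{equation}
By \eqref{lower} and Theorem \ref{worst}, $\phi$ is bounded. It is also nondecreasing, so it has a finite limit
\[
\beta=\lim_{\lambda\to\infty}\phi(\lambda).
\]
Fix $\ep>0$. Taking $\lambda$ large in \eqref{lower} shows that $Z\ge(\beta-\ep)n$ w.h.p.

For the upper bound let $\lambda$ be large, and let $D$ be the power of two with $200\mu\le D<400\mu$. Note that $D^{1/d}\le C\lambda$. Obtain $G$ from $G_\lambda$ by deleting every edge that meets a vertex of degree greater than $D/20$, and let $U$ be the number of deleted edges. For $i>10\mu$, a vertex has degree $i$ in $G_\lambda$ with probability at most $(e\mu/i)^i\le3^{-i}$. Therefore
\[
\E U\le n\sum_{i>10\mu}i3^{-i}\le C2^{-\mu}n.
\]

Let $F$ minimize $\ell(F)+\lambda m(F)$ among the rainbow admissible forests contained in $G$, with ties broken by a fixed rule. A forest attaining $\Phi_\lambda$ lies in $G_\lambda$, and so has at most $U$ edges outside $G$. This gives the first of the inequalities
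\[
\ell(F)+\lambda m(F)\le\Phi_\lambda+\lambda U,\qquad\qquad \ell(F)+\tfrac\lambda2m(F)\ge\Phi_{\lambda/2},
\]
and the second holds by definition. Subtracting, $\lambda m(F)\le2(\Phi_\lambda-\Phi_{\lambda/2})+2\lambda U$. Lemma \ref{random} now shows that w.h.p.
\[
Z\le\Phi_\lambda+C(\Phi_\lambda-\Phi_{\lambda/2})+C\lambda U+W.
\]
If $\lambda$ is large enough, then $\phi(\lambda)+C(\phi(\lambda)-\phi(\lambda/2))<\beta+\ep/2$. By Lemma \ref{penal} and Markov's inequality,
\[
\limsup_{n\to\infty}\Pr\big(Z>(\beta+\ep)n\big)\le\frac C\ep\left(\lambda2^{-\mu}+D^{-1/10}\right).
\]
The right side tends to $0$ as $\lambda\to\infty$. Thus $Z/n\to\beta$ in probability. Writing $Z^*$ and $\beta^*$ for the uncolored optimum and its constant, we have $Z\ge Z^*$ and so $\beta\ge\beta^*>0$.

Next suppose that $\alpha=\infty$. Let $G$ be an optimal uncolored solution. Its maximum degree is bounded in terms of $d$, because two edges of a minimum spanning tree meet at an angle of at least $\pi/3$. The expected number of pairs of edges of $G$ with equal colors is at most $n^2/q=o(n)$. Delete one edge from each such pair, and in the tour case make sure that at least one edge is deleted. This leaves a rainbow admissible forest $F$ with $\ell(F)\le Z^*$ and $\E m(F)=o(n)$. By Lemma \ref{random} and Markov's inequality, for every large power of two $D$,
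\[
\limsup_{n\to\infty}\Pr(Z>Z^*+\ep n)\le CD^{-1/10}/\ep.
\]
Letting $D\to\infty$ gives $Z/n\to\beta^*$ in probability.

We have shown that $Z/n$ has a constant limit along every sequence $q(n)\ge N$ for which $q(n)/n$ converges in $[1,\infty]$. Two sequences with the same $\alpha$ can be interleaved, so the limit is a function $\beta(\alpha)$ of $\alpha$ alone.

Finally, let $\alpha_i\to\alpha$ in $[1,\infty]$. We can choose $n_1<n_2<\cdots$ and $q_i\ge n_i$ such that $q_i/n_i\to\alpha$ and, with $n_i$ points and $q_i$ colors, $\Pr(|Z/n_i-\beta(\alpha_i)|>1/i)<1/i$. Extend these values to a sequence $q(n)\ge n$ with $q(n)/n\to\alpha$. Along this sequence $Z/n\to\beta(\alpha)$ in probability, and so $\beta(\alpha_i)\to\beta(\alpha)$. Hence $\beta$ is continuous, and Theorem \ref{limit} is proved. \qed

\section{Observations and open questions}\label{sec:open}
For $d=2$, the separation results of \cite{BDFP} can now be read as strict inequalities between constants: $\beta_{\MST}(1)>\beta^*_{\MST}$, and $\beta_{\TSP}(\alpha)>\beta^*_{\TSP}$ for $1<\alpha<\infty$. By the continuity in Theorem \ref{limit}, the price of the rainbow condition vanishes as $\alpha\to\infty$, and it does not jump at $\alpha=1$. We have not determined the rate of convergence at either end.

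The rounds of Section \ref{sec:complete} are explicit in the model with independent coins, but Lemma \ref{couple} and Theorem \ref{fknp} only give existence. Is there a polynomial time algorithm that w.h.p.\ finds a rainbow tour of length $O(\sqrt n)$ in the unit square when $q=n$?

The theorem of \cite{BHH} also covers points drawn from a density $f$ on the cube, and the constant is then multiplied by $\int f^{1-1/d}$. In the rainbow problem, dense and sparse regions compete for the same colors. What takes the place of this formula?

\end{document}
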